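\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Giant negative hopping magnetoresistance of chaotic electron lakes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the weak-field magnetoresistance of a hop between two chaotic
electron lakes, with any number $n$ of lakes crossed virtually on the way. For
saddle points that transmit one transverse mode, the mean logarithm of the
resistance is found exactly throughout the orthogonal--unitary crossover. It
falls linearly with $|B|$ at first, and the typical resistance eventually drops
by the factor $4e^n$. The field required is parametrically smaller than for
lakes with separable variables. For saddle points with any number of modes we
derive two-sided bounds, which show that the effect remains negative and
exponential in $n$. We also find the field dependence of the localization
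length of a chain of lakes in closed form, and prove that the field-induced
change of the couplings raises the mean conductance of any network of
nearest-neighbor hops monotonically.
\end{abstract}
\maketitle

At low temperatures a two-dimensional insulator conducts by hopping~\cite{SE},
and a weak perpendicular magnetic field often lowers its resistance. For
electrons bound to impurities, the accepted explanation is the interference of
different tunneling paths~\cite{NSS}. A random-matrix treatment of this
interference gives a universal drop by a factor of two~\cite{Meir}. The effect
becomes exponentially large if the field changes the localization length. In a
thick wire this length doubles~\cite{doubling}, but its behavior between the
two limits is, to our knowledge, known only from approximate and numerical
studies~\cite{crossover}.

In a smooth random potential the electrons collect in lakes separated by saddle
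points. Raikh and Glazman~\cite{RG} found that the resistance of the link
between two parabolic lakes of size $D$ obeys
$R(B)/R(0)=\exp(B^2/B_0^2)/\cosh^2(B/B_1)$, where $B_1\sim\Phi_0/D^2$,
$B_0\gg B_1$, and $\Phi_0$ is the flux quantum. This formula has since been used
to interpret experiments~\cite{Tripathi}. It describes a single link, and it
rests on the separation of variables. For chaotic lakes, Raikh and Glazman noted
that random wave functions lose the exponential sensitivity to the field, and
they argued that scarred states would restore it. For hops across several
grains, the orbital magnetoresistance has been ascribed to the interference of
different chains of grains, and is then suppressed when one chain
dominates~\cite{FI}.

Here we show that a large negative magnetoresistance requires neither
separability, nor scars, nor competing chains. Each chaotic lake on the path of
an electron lowers the typical resistance by its own factor, at fields
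$B\ll B_1$. The main step is to find the distribution of the amplitude for
crossing a lake when time-reversal symmetry is only partly broken. Such
distributions are known in the two pure symmetry classes~\cite{Beenakker,Nock}.
In the crossover, earlier work gave the mean conductance~\cite{Pluhar}, and the
conductance distribution in a Brownian-motion model of the scattering
matrix~\cite{Brownian}, which is not equivalent to applying a field to the
Hamiltonian.

Consider a chain of independent lakes $j=0,\dots,n+1$, with saddle point $j$
joining lakes $j$ and $j+1$. Near a saddle point the potential is
$U_0-m\omega_x^2x^2/2+m\omega_y^2y^2/2$, and the transverse modes
$\mu=0,1,\dots$ tunnel independently. Their transmission coefficients are
$\Gamma q^{2\mu}$, where $q=\exp(-\pi\omega_y/\omega_x)$~\cite{RG}. We keep an
arbitrary finite number of modes and, as in Ref.~\cite{RG}, neglect the field
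under the barriers.

Each lake is described by the standard $N\times N$ Hamiltonian of a chaotic
system in a weak field~\cite{PM},
\begin{equation}
H=S+iA,\qquad \langle S_{\mu\nu}^2\rangle=\frac{1+\delta_{\mu\nu}}{N},\qquad
\langle A_{\mu\nu}^2\rangle=\frac{\alpha^2\Delta^2}{2\pi^2}\quad(\mu\ne\nu),
\label{H}
\end{equation}
with $N\to\infty$. The real Gaussian matrices $S$ and $A$ are symmetric and
antisymmetric, respectively. At the energy $E=2\cos\theta$ the level spacing is
$\Delta=\pi/(N\sin\theta)$. The modes of the adjoining saddle points are
represented by distinct basis vectors. The parameter $\alpha=|B|/B_*$ may differ
from lake to lake. During the time $\hbar/\Delta$ an electron crosses a ballistic
lake about $k_FD\gg1$ times, sweeping areas of random sign, so
that~\cite{Pluhar,Beenakker}
\begin{equation}
B_*\sim\frac{\Phi_0}{D^2\sqrt{k_FD}}\sim\frac{B_1}{\sqrt{k_FD}}.
\label{Bstar}
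\end{equation}
The model (\ref{H}) applies for $|B|\ll B_1$, which includes the entire
crossover.

To lowest order in the tunneling, the amplitude of a hop from lake $0$ to lake
$n+1$ is
\begin{equation}
t\propto\sqrt{\Gamma_0\cdots\Gamma_n}\;
a^\dagger\hat q_nK_n\hat q_{n-1}\cdots K_1\hat q_0\,b,
\label{t}
\end{equation}
with a field-independent coefficient. Here
$\hat q_j={\rm diag}(1,q_j,q_j^2,\dots)$. The vectors $b$ and $a$ contain the
mode components of the initial and final eigenstates, multiplied by $\sqrt N$.
The matrix $K_j$ is the block of $G/\sin\theta$, $G=(E-H)^{-1}$, that leads from
the entrance modes of lake $j$ to its exit modes. At given energies of the two
states $R\propto|t|^{-2}$. Hopping resistances are exponentially spread, so the
quantity that matters is~\cite{NSS}
\begin{equation}
W=\left\langle\ln\frac{R(0)}{R(B)}\right\rangle
=\langle\ln|t(B)|^2\rangle-\langle\ln|t(0)|^2\rangle .
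\label{W}
\end{equation}

We take two facts from random-matrix theory. The first is that the statistics on
the scale $\Delta$ have a limit at $N\to\infty$ which is the same for all
$0<\theta<\pi$ (see, e.g., Refs.~\cite{FE,FS}). The second concerns the phase
rigidity, defined for any vector $v$ as $r_v=|v^Tv|/\|v\|^2$. We also write
$s=\sqrt{1-r^2}$. The rigidity of an eigenvector was obtained in
Refs.~\cite{SI,FE,vL}. In the variable $z=\alpha^2r^2/(1-r^2)$, Eq.~(9) of
Ref.~\cite{vL} reads
\begin{equation}
P(z)=(1-c+cz)e^{-z},\qquad
c=\int_0^1dy\,\frac{1-e^{-\alpha^2(1-y^2)}}{\alpha^2},
\label{P}
\end{equation}
and $s=\alpha/\sqrt{\alpha^2+z}$. The coefficient $c$ decreases from $2/3$ to
$0$ as $\alpha$ grows. The probability that $r^2/(1-r^2)$ exceeds a given $u$ is
$(1+c\alpha^2u)e^{-\alpha^2u}$. This decreases with $\alpha^2u$ and increases
with $c$, so it decreases with $\alpha$. Therefore \emph{the average of any
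decreasing function of $r$ grows with the field}.

The ensemble (\ref{H}) is invariant under real rotations. At given $r$, any
finite set of eigenvector components, multiplied by $\sqrt N$, is thus
distributed up to a common phase as~\cite{vL}
\begin{equation}
g_\mu=\sqrt{\frac{1+r}{2}}\,x_\mu+i\sqrt{\frac{1-r}{2}}\,y_\mu ,
\label{g}
\end{equation}
where $x_\mu,y_\mu$ are independent standard real Gaussian variables. The same
reasoning applies to $Gv$ if $v$ is supported on a few modes, since the rotations
that fix these modes leave the distribution unchanged. The other components of
$Gv$ have the form (\ref{g}), with $r=r_{Gv}$ and the common factor
$\|Gv\|/\sqrt N$. Since $H^T$ is distributed as $H$, this holds for the rows of
$G$ as well as its columns.

For a fixed vector $v$, the sum $g\cdot v=\sum_\mu g_\mu v_\mu$ is Gaussian, with
$\langle|g\cdot v|^2\rangle=\|v\|^2$ and
$|\langle(g\cdot v)^2\rangle|=rr_v\|v\|^2$. Hence, in distribution,
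\begin{equation}
\frac{|g\cdot v|^2}{\|v\|^2}
=\frac{1+rr_v}{2}\,x^2+\frac{1-rr_v}{2}\,y^2=\zeta\,(1+rr_v\cos\phi),
\label{gv}
\end{equation}
where $\zeta$ has the density $e^{-\zeta}$ and $\phi$ is an independent uniform
angle. The Fourier series of $\ln(1+r\cos\phi)$ begins with
$\ln[(1+s)/2]+[2r/(1+s)]\cos\phi$, and
$\langle\zeta\ln\zeta\rangle=\langle\ln\zeta\rangle+1$. At fixed $r$ this gives
\begin{align}
&\langle\ln|g\cdot v|^2\rangle=\ln\|v\|^2+C+\ell(rr_v),\qquad
\ell(r)=\ln\left(1+\sqrt{1-r^2}\right),\label{log}\\
&\langle|g_0|^2\ln|g_0|^2\rangle-\langle\ln|g_0|^2\rangle=2-s,\label{ent}
\end{align}
where $C=\langle\ln x^2\rangle$.

We begin with single-mode saddle points, $q_j=0$, for which (\ref{t}) is a product
of independent scalars. By Eq.~(\ref{log}), each terminal lake contributes
$C+F(\alpha)$ to $\langle\ln|t|^2\rangle$, where
\begin{equation}
F(\alpha)=\int_0^\infty dz\,P(z)
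\ln\left(1+\frac{\alpha}{\sqrt{\alpha^2+z}}\right).
\label{F}
\end{equation}

An intermediate lake is harder to treat. All its levels contribute to $G$, and
different eigenvectors are correlated in the crossover~\cite{Adam}. We avoid the
sum over levels as follows. Let the entrance mode be the first basis vector
$e_1$, and define
\begin{equation}
\varphi=Ge_1,\qquad G_{11}=\cos\theta+\kappa\sin\theta,\qquad
\tau=\frac{\|\varphi\|^2}{N|G_{11}-e^{i\theta}|^2},\qquad r=r_\varphi .
\label{def}
\end{equation}
According to (\ref{g}), the amplitude for crossing the lake satisfies
\begin{equation}
|K|^2=(1+\kappa^2)\,\tau\,|g_0|^2 ,
\label{K}
\end{equation}
so we need the joint distribution of $\kappa$, $\tau$ and $r$.

Remove the first row and column of $H$. Let $h$ be the removed column without
$H_{11}$, and let $G'$ be the resolvent of the remaining matrix $H'$. Then
$\varphi=G_{11}(1,G'h)$ and $G_{11}=(E-H_{11}-h^\dagger G'h)^{-1}$. At large $N$,
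both $H_{11}$ and $\|{\rm Im}\,h\|$ are of order $N^{-1/2}$. Thus $h$ becomes a
real unit vector independent of $H'$, and may be taken as the first basis vector
of $H'$. The first component of $\varphi$ is negligible compared with
$\|\varphi\|\sim\sqrt N$. Marking by primes the quantities (\ref{def}) for $H'$,
we have
\begin{equation}
G_{11}=\frac{1}{2\cos\theta-G'_{11}},\qquad
\|\varphi\|^2=G_{11}^2\|\varphi'\|^2,\qquad r=r' .
\label{rec}
\end{equation}
The first of these relations is equivalent to
\begin{equation}
G_{11}-e^{i\theta}=e^{i\theta}G_{11}\left(G'_{11}-e^{i\theta}\right).
\label{rot}
\end{equation}
Its modulus, combined with (\ref{rec}), gives $\tau=\tau'$. Its phase shows that
$\vartheta=\arg(G_{11}-e^{i\theta})$ equals $\vartheta'+\theta$ modulo $\pi$.

The primed and unprimed variables have the same limiting distribution. For any
bounded function $\Psi$ and any integer $p$ it follows that
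\begin{equation}
\left(1-e^{2ip\theta}\right)
\left\langle e^{2ip\vartheta}\,\Psi(\tau,r)\right\rangle=0 .
\end{equation}
We are free to choose $\theta/\pi$ irrational, and then all harmonics with
$p\neq0$ vanish. Hence $\kappa=-\cot\vartheta$ has the familiar Cauchy density
$1/[\pi(1+\kappa^2)]$ and is \emph{independent of the pair} $(\tau,r)$.

Because of this independence, the distribution of $(\tau,r)$ can be read off from
the events $|\kappa|>M$ with $M\to\infty$. In these events $E$ is close to a
single level $E_p$. If $a_1/\sqrt N$ is the first component of its eigenvector,
then $\kappa\simeq\Delta|a_1|^2/[\pi(E-E_p)]$ and $\tau\to1/|a_1|^2$, while $r$
tends to the rigidity of that eigenvector. The condition $|\kappa|>M$ confines
$E_p$ to an interval of length $2\Delta|a_1|^2/(\pi M)$, so each level enters with
the weight $|a_1|^2$. Therefore
\begin{equation}
\langle\Psi(\tau,r)\rangle=
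\left\langle|a_1|^2\,\Psi\!\left(|a_1|^{-2},r\right)\right\rangle_{\rm levels}.
\label{tau}
\end{equation}
For functions of $\tau$ alone, this is the relation between delay times and
eigenfunction intensities found by Ossipov and Fyodorov~\cite{OF}. Here the joint
distribution with $r$ is essential. Equations (\ref{P}), (\ref{g}), (\ref{K}) and
(\ref{tau}) determine the full distribution of $|K|$ at every $\alpha$.

Since $\langle|a_1|^2\rangle=1$ at fixed $r$, the rigidity of $\varphi$ is again
distributed according to (\ref{P}). We now average the logarithm of (\ref{K}),
using $\langle\ln(1+\kappa^2)\rangle=2\ln2$,
$\langle\ln\tau\rangle=-\langle|a_1|^2\ln|a_1|^2\rangle$, and Eq.~(\ref{ent}):
\begin{equation}
\langle\ln|K|^2\rangle=2\ln2-2+f(\alpha),\qquad f(\alpha)=\langle s\rangle .
\label{lnK}
\end{equation}
The average over (\ref{P}) is elementary,
\begin{equation}
f(\alpha)=J+c\left[\alpha^2-\left(\alpha^2+\tfrac12\right)J\right],\qquad
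J=\sqrt\pi\,\alpha\,e^{\alpha^2}{\rm erfc}\,\alpha .
\label{f}
\end{equation}
Adding the contributions of all the lakes, we obtain the magnetoresistance of the
hop, $W=W_0$, where
\begin{equation}
W_0=F(\alpha_0)+F(\alpha_{n+1})+\sum_{j=1}^n f(\alpha_j).
\label{main}
\end{equation}

Both $F$ and $f$ are averages of decreasing functions of $r$, so the typical
resistance $\exp\langle\ln R\rangle$ falls monotonically. The limiting forms are
\begin{align}
&F\simeq f\simeq\frac{2\sqrt\pi}{3}\,\alpha &&(\alpha\ll1),\\
&F\simeq\ln2-\frac{1}{4\alpha^2},\qquad f\simeq1-\frac{1}{2\alpha^2}
&&(\alpha\gg1).
\end{align}
For similar lakes the initial decrease is linear,
$W_0=(2\sqrt\pi/3)(n+2)|B|/B_*$, and at $|B|\gg B_*$ the typical resistance has
dropped by the factor $4e^n$. Even for $n=0$ the change at $B\sim B_*$ is of order
unity. At the same field the formula for parabolic lakes gives only
$B_*^2/B_1^2\sim1/(k_FD)$.

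The origin of the linear law is the filling of nodes. At $B=0$ the wave in a lake
is real, and a hop is blocked whenever a nodal line passes through a saddle point.
The field adds an imaginary part of relative size $\alpha$, which unblocks a
fraction $\sim\alpha$ of the amplitudes. This is the reasoning of
Ref.~\cite{NSS}, but the interfering paths now lie inside one lake. They are long
enough to enclose a flux quantum when the flux through the lake itself is still
small.

A general saddle point transmits several modes, and (\ref{t}) becomes a product of
random matrices. We now bound $W$ for arbitrary $q_j$. Set $u_0=b$,
$v_j=\hat q_ju_j$ and $u_j=K_jv_{j-1}$. Let $\Lambda_j$ be the mean of
$\ln|(u_j)_0|^2$, and let $\Lambda_{n+1}=\langle\ln|a^\dagger v_n|^2\rangle$.
Denote by $L_j$ the single-mode contribution of lake $j$. It is given by
(\ref{lnK}) for an intermediate lake and by $C+F$ for a terminal one, and
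$\Lambda_0=L_0$.

The top row of $K_j$, like $a^\dagger$, is proportional to a vector (\ref{g}) and
is independent of $v=v_{j-1}$. Equation (\ref{log}) gives
\begin{equation}
\Lambda_j=L_j+\langle\ln\|v\|^2\rangle+\langle\ell(rr_v)-\ell(r)\rangle,\qquad
0\le\ell(rr_v)-\ell(r)\le\ell(r_v).
\label{step}
\end{equation}
The last inequality follows from $1-r^2r_v^2\le(s+s_v)^2$. The vector $u_j$ also
has the form $\sqrt{V_j}\,g$ up to a phase, with $V_0=1$. We average
$\ln|x\cdot\hat q_jg|^2$ over $g$ and an auxiliary real Gaussian vector $x$,
applying (\ref{log}) first to $x$ and then, alternatively, first to $g$. Equating
the two results gives
\begin{equation}
\langle\ln\|v_j\|^2+\ell(r_{v_j})\rangle=\Lambda_j+\delta_j,\qquad
\delta_j=\langle\ln\|\hat q_jx\|^2\rangle-C .
\label{delta}
\end{equation}
Also $\|v_j\|\ge|(u_j)_0|$. Together with (\ref{step}) and (\ref{delta}), this
yields
\begin{equation}
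L_j\le\Lambda_j-\Lambda_{j-1}\le L_j+\delta_{j-1}.
\label{incr}
\end{equation}
At $B=0$ all rigidities equal one, and the upper bound is attained.

To estimate $\delta$, write $\delta=\langle\ln(1+Y^2/x_0^2)\rangle$ with
$Y^2=\sum_{\mu\ge1}q^{2\mu}x_\mu^2$. The density of $x_0$ is at most
$(2\pi)^{-1/2}$, the integral of $\ln(1+Y^2/x_0^2)$ over $x_0$ is $2\pi Y$, and
$\langle Y\rangle\le\sqrt{2/\pi}\,q/(1-q)$. Hence $\delta\le2q/(1-q)$. Summing
(\ref{incr}) over $j$ and subtracting the sum at $B=0$, we find
\begin{equation}
W_0-\sum_{j=0}^n\frac{2q_j}{1-q_j}\le W\le W_0 .
\label{bound1}
\end{equation}
For $\omega_x=\omega_y$ each term of the sum is about $0.09$. With three
intermediate lakes, for example, the saturated drop then lies between about $56$
and $80$. For $n=0$ the drop never exceeds $4$, so the exponential effect of a
single parabolic link has no counterpart in the ensemble (\ref{H}).

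The lower bound (\ref{bound1}) is useless for wide saddle points or very weak
fields, but there is another that holds uniformly. Since
$\|\hat qg\|^2=\frac{1+r}{2}\|\hat qx\|^2+\frac{1-r}{2}\|\hat qy\|^2$, the
concavity of the logarithm gives
\begin{equation}
\langle\ln\|v_j\|^2\rangle\ge\langle\ln V_j\rangle+C+\delta_j .
\label{i}
\end{equation}
To bound $V_j$, fix $v=v_{j-1}$ and take the exit vector $w=(1,i,0,\dots)/\sqrt2$,
for which $r_w=0$. Applying (\ref{log}) to the column $K_jv$ gives
$\langle\ln|w\cdot K_jv|^2\rangle=\langle\ln V_j\rangle+C+\ln2$. Applying it
instead to the row $w^TK_j$ shows that this average is smallest, at given $\|v\|$,
when $r_v=1$. For a real unit $v$, Eqs.~(\ref{K}) and (\ref{log}) give
$\langle\ln V_j\rangle=L_j-C-F(\alpha_j)$. Thus
\begin{equation}
\langle\ln V_j\rangle\ge\langle\ln\|v_{j-1}\|^2\rangle+L_j-C-F(\alpha_j).
\label{ii}
\end{equation}
We iterate (\ref{i}) and (\ref{ii}) along the chain and use (\ref{step}) for the
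last lake. Every step is an equality at $B=0$, so
\begin{equation}
W\ge F(\alpha_{n+1})+\sum_{j=1}^n\left[f(\alpha_j)-F(\alpha_j)\right].
\label{bound2}
\end{equation}
Each term $f-F=\langle s-\ln(1+s)\rangle$ is positive at $B\neq0$. The
magnetoresistance is therefore negative and exponential in $n$ for saddle points
of any shape. At saturation the drop lies between $2(e/2)^n$ and $4e^n$.

For single-mode saddle points we can also lift the restriction $\Gamma\ll1$. Join
$n$ lakes in a chain by couplings $w_j$ of any strength between their exit and
entrance vectors. The corresponding transmission coefficients are
$\Gamma_j=4w_j^2\sin^2\theta/|1-w_j^2e^{2i\theta}|^2$. Attaching the lakes one at
a time gives the end-to-end Green function
\begin{equation}
{\cal G}=\frac{1}{Z(E)}\prod_{j=1}^{n-1}w_j\prod_{j=1}^n(K_j\sin\theta),\qquad
Z(E)=\frac{\det(E-H_{\rm chain})}{\prod_j\det(E-H_j)} .
\end{equation}
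We treat $Z$ as in the derivation of the Thouless formula~\cite{Thouless}. It has
only real zeros and poles and tends to one at infinity. The Lorentzian average of
$\ln|Z|$ over an energy interval $\eta$ therefore equals $\ln|Z(E+i\eta)|$. For
$\Delta\ll\eta\ll1$, the resolvent of each lake, restricted to its two contact
vectors, is $e^{-i\theta}$ times the unit matrix at any fixed $\alpha$. Hence
$\langle\ln|Z|\rangle=\sum_j\ln|1-w_j^2e^{2i\theta}|$, which does not depend on
the field. We define the localization length by
$\langle\ln|{\cal G}|^2\rangle\simeq-2nD/\xi$. Then (\ref{lnK}) gives
\begin{equation}
\frac{2D}{\xi(B)}=\overline{\ln(1/\Gamma)}+2-\overline{f(\alpha)},
\label{xi}
\end{equation}
where the bar denotes the average along the chain. For open contacts, $\Gamma=1$,
the right-hand side runs from $2$ to $1$. These are the values of the mean
logarithm of the inverse transmission in the two circular
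ensembles~\cite{Beenakker}, and they reproduce the doubling of $\xi$. Equation
(\ref{xi}) supplies the whole curve between them.

We turn to the conductance of a sample, starting with hops between adjacent
lakes. Take any finite network with one active state per lake, arbitrary saddle
points, and link conductances $\sigma_{ij}=\gamma_{ij}|t_{ij}|^2$. The activation
factors $\gamma_{ij}\ge0$ are arbitrary. As in Ref.~\cite{RG}, they are held fixed
and the field acts through the couplings. The conductance of the network is the
minimum of $\sum\sigma_{ij}(U_i-U_j)^2$ over the potentials $U_i$, at unit voltage
between the electrodes. Being a minimum of linear functions, it is concave in the
$\sigma_{ij}$.

Fix the states of all lakes but one, and let $r$ be the rigidity of the remaining
state. Each link of this lake has the form (\ref{gv}), with its own independent
pair $x,y$. The link conductances are linear in $r$, and the substitution
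$r\to-r$ only interchanges $x$ and $y$. The conductance averaged over these pairs
is thus a concave, even function of $r$ on $[-1,1]$, so it cannot increase on
$[0,1]$. By the property stated after Eq.~(\ref{P}), its average over $r$ cannot
decrease with $\alpha$. Repeating the argument for each lake, we conclude that
\emph{the mean conductance of the network is a nondecreasing function of $|B|$}.
No logarithmic averaging or percolation approximation is involved.

At lower temperatures the hops become long, and the active states lie in a band
much narrower than $\Delta$. A lake then has at most one active level, whose
energy is distributed uniformly at any field. Suppose that the exponents
$\ln(1/\Gamma)$ are large and broadly distributed, so that one chain dominates
each hop~\cite{FI}. The perturbation method of percolation theory~\cite{SE,NSS}
equates $\ln[\sigma(B)/\sigma(0)]$ to the average of $W$ over the critical hops.
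For similar lakes with small $q$ this gives
\begin{equation}
\frac{\sigma(B)}{\sigma(0)}\simeq\exp\left[2F(\alpha)+\bar n(T)f(\alpha)\right],
\label{sigma}
\end{equation}
where the mean number $\bar n$ of intermediate lakes grows as $T^{-1/3}$ in the
Mott regime. Unlike the preceding results, Eq.~(\ref{sigma}) holds only to leading
order in that method. It predicts an effect that grows on cooling while its field
scale $B_*$ stays fixed.

Our calculation assumes coherence within a lake over the time $\hbar/\Delta$. Like
Ref.~\cite{RG}, it neglects spin and the charging energy. Under Coulomb blockade
the elastic amplitude for crossing a lake is Gaussian~\cite{AG}, and
Eq.~(\ref{log}) then gives $\ln2$ in place of $f(\infty)=1$. Lakes with a mixed
phase space and fields $B\gtrsim B_1$ are outside the model.

In conclusion, the negative magnetoresistance of electron lakes extends to generic
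chaotic lakes, to hops of any length, and to whole networks. Compared with
parabolic lakes, it sets in at a field smaller by the factor $\sqrt{k_FD}$, and it
is initially linear in $|B|$. The functions (\ref{F}) and (\ref{f}) describe the
entire crossover with the single parameter $B_*$, and the second of them also
gives the exact field dependence of the localization length of a single-mode chain
of lakes.

\end{document}
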